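\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Strong difference families with no small lifts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:} A strong difference family over $G$ with block size $k$ lifts to a relative difference family over $G\times\mathbb{F}_q$ for all large admissible $q$. The known bound on $q$ comes from Weil's theorem and is exponential in $k$. We prove that exponential growth is unavoidable. For every $k$ there is a cyclic strong difference family of index $2$ that has no lift of index $1$ over any nontrivial group of order at most $e^{ck}$, where $c>0$ is an absolute constant. No multipliers are assumed. It follows that, for strong difference families of a fixed index and lifts of a fixed odd index, the true threshold in the theorem of Buratti, Pasotti and Momihara is $e^{\Theta(k)}$. For lifts built from the quadratic residues we obtain the lower bound $2^{k/4}$. We also show that turning a twofold $2$-design into a group divisible design of index $1$, as in Wilson's existence proof, can require exponentially large groups.

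\section{Introduction}

Groups are written additively and need not be abelian. Families may have repeated members, and unions of families keep multiplicities. We write $I_n=\{0,1,\dots,n-1\}$, and all logarithms are natural. For a prime power $q\equiv1\pmod d$ and $i\in\mathbb{Z}_d$, the cyclotomic class $C_i^{d,q}$ consists of the powers of a fixed primitive element of $\mathbb{F}_q$ whose exponent is $i$ modulo $d$.

A {\em $2$-$(v,k,\lambda)$ design} is a family of $k$-subsets of a $v$-set that covers every pair of points exactly $\lambda$ times. For a family $\mathfrak{B}$ of $k$-tuples in a finite group $G$, let $\Delta\mathfrak{B}$ be the multiset of all $x_a-x_b$ with $(x_1,\dots,x_k)\in\mathfrak{B}$ and $a\ne b$. We call $\mathfrak{B}$ a $(G,N,k,\lambda)$ {\em relative difference family} (DF) if $\Delta\mathfrak{B}$ misses the subgroup $N$ and covers every other element $\lambda$ times. We call it a $(G,k,\mu)$ {\em strong difference family} (SDF) if $\Delta\mathfrak{B}$ covers every element of $G$, including $0$, exactly $\mu$ times. Both notions are due to M. Buratti \cite{b98,b99}.

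Relative difference families produce $2$-designs, and SDFs serve as their skeletons. Let $\fS$ be an SDF over $G$ and let $K$ be a nontrivial finite group. A {\em lift of $\fS$ of index $\lambda$ over $K$} is a $(G\times K,G\times\{0\},k,\lambda)$-DF each of whose blocks projects onto a member of $\fS$. We do not prescribe how often each member is used. Buratti's fundamental construction \cite{b99} produces lifts, and its asymptotic form rests on a consequence of Weil's theorem. Put
$$Q(d,j)=\tfrac14\Big(T+\sqrt{T^2+4jd^{j-1}}\Big)^2,\quad\text{where } T=\sum_{h=1}^j\binom jh(d-1)^h(h-1).$$
Since $T\le(j-1)d^j$, we have $Q(d,j)\le(j+1)^2d^{2j}$.

\begin{theorem}\label{weil}{\rm\cite{bp,cj}}
Let $q\equiv1\pmod d$ be a prime power with $q>Q(d,j)$. For distinct $b_1,\dots,b_j\in\mathbb{F}_q$ and any $i_1,\dots,i_j\in\mathbb{Z}_d$, some $x\in\mathbb{F}_q$ satisfies $x-b_h\in C^{d,q}_{i_h}$ for all $h$.
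\end{theorem}

The next theorem was proved by M. Buratti and A. Pasotti for $\lambda=1$ and by K. Momihara in general. It is usually stated as an existence result for DFs, and the DFs constructed in its proof are lifts.

\begin{theorem}\label{bpm}{\rm\cite{bp,m}}
Every $(G,k,\lambda d)$-SDF has a lift of index $\lambda$ over $\mathbb{F}_q$ for each prime power $q>Q(d,k-1)$ such that $q\equiv d+1\pmod{2d}$ if $\lambda$ is odd, and $q\equiv1\pmod d$ if $\lambda$ is even.
\end{theorem}

When $\lambda=1$ and $d=2$, the lift is obtained by choosing one block over each member of the SDF and multiplying its second coordinates by all nonzero squares. We call such a lift {\em quadratic}.

The size of $Q(d,k-1)$ is the main drawback of Theorem \ref{bpm}. S. Costa, T. Feng and X. Wang \cite{cfw} lowered it for Paley difference multisets. For instance, they replaced $Q(p-1,p-1)$ by $Q((p-1)/4,p-4)$ for $k=p\equiv1,5\pmod{12}$ and $\lambda=1$. With Y. Chang they treated further SDFs of special types \cite{ccfw}. These improvements depend on the shape of the SDF. They leave open whether the exponential growth in Theorem \ref{bpm} is real or comes only from the use of character sums. We know of no earlier lower bound that is superpolynomial in $k$. We show that the growth is real.

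\begin{theorem}\label{main}
For every $k\ge3$ there are an integer $v$ and a $(\mathbb{Z}_v,k,2)$-SDF $\fS$ with the following properties.
\begin{itemize}
\item[$(1)$] If $\lambda$ is odd and $K$ is any group with $2\le|K|\le\exp\big(k/(10^5\lambda^6)\big)$, then $\fS$ has no lift of index $\lambda$ over $K$.
\item[$(2)$] If $q\equiv3\pmod4$ is a prime power and $q<2^{k/4}$, then $\fS$ has no quadratic lift over $\mathbb{F}_q$.
\end{itemize}
\end{theorem}

For odd $\lambda$, this determines the threshold in Theorem \ref{bpm} up to the constant in the exponent. In that case $d$ must be even, because the index of an SDF is even.

\begin{corollary}\label{cor}
Fix an odd $\lambda$ and an even $d$. Let $q(k)$ be the largest prime power $q\equiv d+1\pmod{2d}$ such that some $(G,k,\lambda d)$-SDF has no lift of index $\lambda$ over $\mathbb{F}_q$. Then, for all large $k$,
$$\tfrac12\exp\big(k/(10^5\lambda^6)\big)\le q(k)\le k^2d^{2k-2}.$$
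\end{corollary}

The obstruction does not depend on a group action. A {\em $k$-GDD of type $q^v$} is a family of $k$-subsets of $V\times I_q$, where $|V|=v$, that covers each pair with distinct first coordinates once and covers no other pair. A key step in R. M. Wilson's existence proof \cite{w75} turns a $2$-$(v,k,\lambda)$ design with $\lambda$ a prime power into such a GDD. There $q$ is a large power of $\lambda$, and the new blocks project onto the old ones.

\begin{theorem}\label{design}
For every $k\ge3$ there is a $2$-$(v,k,2)$ design $\mathfrak{D}$ such that, for $2\le q\le\exp(k/10^5)$, no $k$-GDD of type $q^v$ has all its blocks projecting onto blocks of $\mathfrak{D}$.
\end{theorem}

The idea is as follows. Two blocks with a common difference must use complementary sets of differences in $K$. So each block is subject to $\binom k2$ conditions, while one labelling of it carries only about $k\log|K|$ units of information. This count is not a proof: difference matrices over $\mathbb{F}_q$ satisfy $\binom k2$ similar conditions as soon as $q\ge k$. A direct union bound over all lifts also fails, as there are far too many candidates. We instead apply a union bound to compressed descriptions of a lift (Section 2), and combine the resulting inequalities over all levels of compression (Section 3). This gives a twofold packing with no small lift, which we complete to an SDF in Section 4.

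Several ingredients have known models. Lemma \ref{ineq} is an analogue for designs of the star--edge entropy inequality of \'A. Backhausz and B. Szegedy \cite{bs} for random regular graphs. Lemma \ref{count} is a weighted form of the random-order counting bound of N. Linial and Z. Luria \cite{ll,l}. The sampling step in Lemma \ref{scale} resembles correlation rounding \cite{rt}. Section 4 uses Wilson's cyclotomic method \cite{w72} and a four-block trade familiar from the theory of signed designs \cite{gj}.

\section{An entropy inequality for twofold packings}

Fix $k\ge3$. Let $E=\{(a,b):1\le a<b\le k\}$ and $m=|E|=\binom k2$. In this section $k$ is fixed and $n\to\infty$. We use $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy; see \cite{ct} for their standard properties.

\subsection{Counting matchings}

Take $\{1,\dots,k\}\times I_n$ as a set of points. We identify $f\in I_n^k$ with the block $\{(a,f_a):1\le a\le k\}$. For $e=(a,b)$ put $f_e=(f_a,f_b)$. An element $(e,z)$ of $E\times I_n^2$ is called a {\em pair}; it stands for the two points $(a,z_1)$ and $(b,z_2)$.

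Let $\cH_n$ be the $m$-uniform hypergraph on $E\times I_n^2\times\{1,-1\}$ with one edge
$$(f,s):=\{(e,f_e,s_e):e\in E\}$$
for each $f\in I_n^k$ and $s\in\{1,-1\}^E$. It is regular of degree $D=2^{m-1}n^{k-2}$, it has $|\cH_n|=2n^2D$ edges, and its codegrees are at most $D/(2n)$. The blocks of a matching of $\cH_n$ cover each pair at most twice, and two blocks through the same pair give it opposite signs.

We need the counting theorem of Glock, Joos, Kim, K\"uhn and Lichev, in the case with no conflicts.

\begin{theorem}\label{many}{\rm\cite{gjkkl}}
Fix $m\ge2$ and $C>1$. Consider $m$-uniform $D$-regular hypergraphs with $D\to\infty$, with $h\le D^C$ vertices, and with codegrees at most $D^{1-1/C}$. There is $N=(1-o(1))h/m$ such that the number of matchings of size $N$ is at least $\big((1-o(1))D\exp(1-m)\big)^N$.
\end{theorem}

Apply this to $\cH_n$, fix the resulting $N=(2-o(1))n^2$, and put $\Phi_n=(D\exp(1-m))^N$. Thus $\cH_n$ has at least $\Phi_n\exp(-o(n^2))$ matchings of size $N$.

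\begin{lemma}\label{count}
Fix $b\ge1$. Uniformly over all functions $w:\cH_n\to(0,b]$ with average $1$,
$$\sum_M\prod_{B\in M}w(B)\le\Phi_n\exp(o(n^2)),$$
where $M$ runs over the matchings of size $N$.
\end{lemma}

\Proof For an ordered matching $(B_1,\dots,B_N)$, let $W_t$ be the total weight of the edges disjoint from $B_1,\dots,B_t$. Then $\prod_{t=0}^{N-1}w(B_{t+1})/W_t$ is the probability that the weighted random greedy process begins with this sequence. So these products sum to at most $1$.

Fix $M$ and order it uniformly at random. It leaves $o(n^2)$ vertices uncovered, and $O(ND/n)$ edges contain two vertices of one member of $M$. Hence all but $o(|\cH_n|)$ edges meet $m$ different members of $M$. Such an edge avoids $B_1,\dots,B_t$ with probability at most $(1-t/N)^m$. Therefore $\Ex W_t\le|\cH_n|((1-t/N)^m+o(1))$. By Jensen's inequality and $\int_0^1\log x^m\,dx=-m$,
$$\Ex\prod_tW_t^{-1}\ge\prod_t(\Ex W_t)^{-1}\ge|\cH_n|^{-N}\exp(mN-o(N)).$$
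So the sum in the lemma is at most $|\cH_n|^N\exp(-mN+o(N))/N!$. Now use Stirling's formula and $|\cH_n|=(1+o(1))ND$. \qed

\subsection{Pattern systems}

A {\em pattern system} $(\cU,\cP)$ consists of a finite nonempty set $\cU=-\cU$ of nonzero real vectors and a set $\cP\subseteq\cU^E$ of {\em patterns}. A matching $M$ {\em admits} the system if one can attach a pattern $(g_{B,e})_{e\in E}\in\cP$ to each $B\in M$ so that $g_{B,e}=-g_{B',e}$ whenever distinct $B,B'\in M$ share a pair $(e,z)$. Equivalently, there is a colouring $U:E\times I_n^2\to\cU$ with
\begin{equation}\label{colour}
(s_eU(e,f_e))_{e\in E}\in\cP\quad\text{for all }(f,s)\in M.
\end{equation}
The system is {\em abundant} if, along some infinite sequence of $n$, it is admitted by at least $\Phi_n\exp(-o(n^2))$ matchings of size $N$. Theorem \ref{many} and the pigeonhole principle give the following.

\begin{lemma}\label{avoid}
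Given finitely many pattern systems, none of them abundant, some matching of some $\cH_n$ admits none of them.
\end{lemma}

A {\em channel} is a random map between finite sets, specified by its transition probabilities.

\begin{lemma}\label{ineq}
Let $(\cU,\cP)$ be abundant and let $\delta>0$. There are finitely valued random variables $\tau$, $s\in\{1,-1\}^E$ and $U\in\cU^E$, and functions $\tau_e$ of $\tau$, with the following properties.
\begin{itemize}
\item[$(1)$] $(s_eU_e)_{e\in E}\in\cP$.
\item[$(2)$] Each $s_e$ is uniform and independent of $(\tau_e,U_e)$.
\item[$(3)$] Suppose that $X=(X_e)$ is obtained by passing each $(\tau_e,U_e)$ through a channel $\kappa_e$, with independent noise. Then
\begin{equation}\label{star}
\sum_eH(s_e,X_e\mid\tau_e)-H(s,X\mid\tau)\le\frac12\sum_eI(X_e;U_e\mid\tau_e)+\delta.
\end{equation}
\end{itemize}
\end{lemma}

\Proof Choose $L$ so that $\exp(-L)$ and $2m|\cU|\exp(-L/m)$ are both at most $\delta/3$. Put $\gamma=\exp(-L)\delta/3$.

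{\em The random variables.} For each matching $M$ of size $N$ that admits the system, fix a colouring $U^M$ as in (\ref{colour}). We apply Szemer\'edi's regularity lemma for edge-coloured graphs and its counting lemma \cite{ks}, in the following form. There is a partition of the points into at most $C=C(k,\cU,\gamma)$ parts, each inside one set $\{a\}\times I_n$, with the property below. Let $\tau(f)$ list the parts containing the $k$ points of $f$, and for $e=(a,b)$ let $\tau_e$ consist of its entries $a$ and $b$. Let $p_{n,e}(u\mid\tau_e)$ be the density of the colour $u$ between these two parts. For uniform $f\in I_n^k$, the law of $(\tau(f),(U^M(e,f_e))_e)$ is within total variation distance $\gamma$ of the law in which $\tau$ has the same distribution and, given $\tau$, the colours are independent with laws $p_{n,e}(\cdot\mid\tau_e)$.

Let $P_n$ be the law of $(\tau(f),s,(U^M(e,f_e))_e)$ for uniform $(f,s)\in M$. There are at most $C^{kn}n^{O(1)}$ possibilities for the partition, the densities and $P_n$. So, along a sequence of $n$, these data are the same for all members of a family $\mathcal{M}_n$ of at least $\Phi_n\exp(-o(n^2))$ matchings. Pass to a subsequence on which the parts have the same labels, their relative sizes converge, $p_{n,e}\to p_e$ and $P_n\to P$.

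Let $(\tau,s,U)$ have law $P$. Then (1) holds. Each $M$ covers all but $o(n^2)$ vertices exactly once. So the law of $(\tau_e,U_e,s_e)$ is the limit of the law of the parts, colour and sign of a uniform vertex $(e,z,\pm1)$. This gives (2), and shows that $U_e$ has law $p_e(\cdot\mid\tau_e)$ given $\tau_e$.

{\em A bounded weight.} Fix the channels. Put
$$\pi_e(x\mid\tau_e)=\sum_up_e(u\mid\tau_e)\kappa_e(x\mid\tau_e,u),\qquad\Pi(s,x\mid\tau)=2^{-m}\prod_e\pi_e(x_e\mid\tau_e).$$
Define $\pi_{n,e}$ in the same way from $p_{n,e}$. Let $\Lambda(\tau,s,x)=P(s,x\mid\tau)/\Pi(s,x\mid\tau)$ where $P(\tau,s,x)>0$, and let $\Lambda=0$ elsewhere. By (2), the left side of (\ref{star}) equals $\Ex_P\log\Lambda$. Put
$$w=\exp(-L)+\min\{\Lambda,\exp L\}.$$
Then $\log\Lambda\le\log w+(\log\Lambda-L)_+$.

Let $\Lambda_0$ be the ratio defined like $\Lambda$, with $U$ in place of $X$. For fixed $\tau$, the ratio $\Lambda$ is a conditional expectation of $\Lambda_0$ under the product law. The function $z\mapsto z(\log z-L)_+$ is convex, and $\Lambda_0\le\prod_e2/p_e(U_e\mid\tau_e)$. Using $(\log z)_+\le z$, we get
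\begin{equation}\label{trunc}
\Ex_P(\log\Lambda-L)_+\le\Ex_P(\log\Lambda_0-L)_+\le\sum_e\Ex_P\frac{2\exp(-L/m)}{p_e(U_e\mid\tau_e)}\le\frac\delta3.
\end{equation}

{\em Counting.} Let $x$ assign a channel output to every pair. Put $w_x(f,s)=w(\tau(f),s,(x(e,f_e))_e)$, and let $\overline w_x$ be the average of $w_x$ over $\cH_n$. We use two laws for $x$, both with independent entries. Under $\nu_0$, the entry $x(e,z)$ is drawn from $\pi_{n,e}$, given the parts of the pair. Under $\nu_M$, it is drawn from $\kappa_e$, given those parts and $U^M(e,z)$. The law $\nu_0$ is the same for all $M\in\mathcal{M}_n$. With $J=\sum_eI(X_e;U_e\mid\tau_e)$, we have, uniformly in $M\in\mathcal{M}_n$,
\begin{align*}
\KL(\nu_M\,\|\,\nu_0)&=n^2(J+o(1))=N(J/2+o(1)),\\
\Ex_{\nu_M}\sum_{B\in M}\log w_x(B)&=N(\Ex_P\log w+o(1)),\\
\Ex_{\nu_M}\overline w_x&\le1+\exp(-L)+\gamma\exp L+o(1)\le1+2\delta/3+o(1).
\end{align*}
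The last line uses the regularity of the partition, and the fact that $\Lambda$ has mean at most $1$ under each $\Pi(\cdot\mid\tau)$. The inequality $\log\Ex_{\nu_0}\exp F\ge\Ex_{\nu_M}F-\KL(\nu_M\,\|\,\nu_0)$ and Jensen's inequality now give
$$\Ex_{\nu_0}\prod_{B\in M}\frac{w_x(B)}{\overline w_x}\ge\exp\Big(N\big(\Ex_P\log w-2\delta/3-J/2-o(1)\big)\Big).$$
Sum this over $M\in\mathcal{M}_n$. The weights $w_x/\overline w_x$ are bounded in terms of $L$, so by Lemma \ref{count} the sum of the left sides is at most $\Phi_n\exp(o(n^2))$. Since $|\mathcal{M}_n|\ge\Phi_n\exp(-o(n^2))$, we obtain $\Ex_P\log w\le J/2+2\delta/3$. With (\ref{trunc}), this proves (\ref{star}). \qed

\section{Lower bounds for abundant systems}

\subsection{The use of Lemma \ref{ineq} with $X=U$}

\begin{lemma}\label{simple}
If $(\cU,\cP)$ is abundant, then $|\cP|\ge2^{m/2}$.
\end{lemma}

\Proof Put $h=\sum_eH(U_e\mid\tau_e)$. With $X=U$, inequality (\ref{star}) reads
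$$m\log2+h/2\le H(s,U\mid\tau)+\delta.$$
The pattern $(s_eU_e)$, together with either $s$ or $U$, determines $(s,U)$. So $H(s,U\mid\tau)\le\log|\cP|+(m\log2+h)/2$. Hence $(m\log2)/2\le\log|\cP|+\delta$, and $\delta$ is arbitrary. \qed

This suffices for quadratic lifts. An arbitrary lift has far too many possible patterns, and we must use channels that discard information.

\subsection{The use of Lemma \ref{ineq} at many scales}\label{many scales}

Let $Y$ and $\Omega$ be finite sets with maps $\partial_e:\Omega\to Y$ for $e\in E$. Means, densities and the $L^2$ norm $\|\cdot\|$ on $Y$ refer to the uniform probability measure. Let $0<\beta\le1$, and let $\cU=-\cU$ be a finite nonempty set of functions $u:Y\to[-1,1]$ with mean $0$ and $\|u\|^2\ge\beta$. Let $\cP$ consist of those $(g_e)\in\cU^E$ for which there is a random element $\omega\in\Omega$ such that each $\partial_e\omega$ has density $1+g_e$. We call $(\cU,\cP)$ the {\em system of $(\Omega,Y,\cU)$}.

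Assume in this subsection that it is abundant, and put $\varepsilon=(\log|\Omega|)/m$. Take $\tau,s,U$ from Lemma \ref{ineq} with $\delta=\beta/200$, and write $\zeta=(\tau,s)$. By part (1) of that lemma, we can adjoin $\omega\in\Omega$ so that, given $(\zeta,U)$, each $\partial_e\omega$ has density $1+s_eU_e$. All channel noise is taken independent of $(\zeta,U,\omega)$.

Let $*$ be a uniform element of $E$, independent of everything else, and put $t=(*,\tau_*)$. A {\em code} is a family $X=(X_e)$ as in Lemma \ref{ineq}(3). Its {\em rate} and {\em power} are
$$R(X)=I(X_*;U_*\mid t),\qquad S(X)=\Ex\,\big\|\Ex[U_*\mid t,X_*]\big\|^2.$$
Any finitely valued random variable $\widetilde X$ jointly distributed with $(t,U_*)$ defines a code, through its conditional law given $(t,U_*)$. The rate and power of that code are computed with $\widetilde X$ in place of $X_*$. Put
$$\sigma(\rho)=\sup\{S(X):R(X)\le\rho\}.$$
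This function is nondecreasing, it is at most $1$, and $\sigma(\rho)\ge\beta$ for $\rho\ge\log|\cU|$.

The second derivative of $z\log z$ is at least $1/2$ on $(0,2]$. So for densities $g,g':Y\to[0,2]$,
\begin{equation}\label{quad}
\KL(g\,\|\,g')\ge\tfrac14\|g-g'\|^2.
\end{equation}

\begin{lemma}\label{base}
For every $\rho\ge0$ we have $\sigma(\rho)\le4\varepsilon+\beta/150+2\rho$.
\end{lemma}

\Proof Pinsker's inequality, applied at each point of $Y$, gives
$$\Ex\big\|\Ex[U_*\mid t,X_*]-\Ex[U_*\mid t]\big\|^2\le2R(X).$$
Hence $\sigma(\rho)\le\sigma(0)+2\rho$, where $\sigma(0)=\Ex\|\Ex[U_*\mid t]\|^2$.

With constant $X$, inequality (\ref{star}) gives $H(s\mid\tau)\ge m\log2-\delta$. Therefore
$$\log|\Omega|\ge I(s;\omega\mid\tau)\ge m\log2-\delta-\sum_eH(s_e\mid\tau_e,\partial_e\omega)=mI(s_*;\partial_*\omega\mid t)-\delta.$$
By Lemma \ref{ineq}(2), $\partial_*\omega$ has density $1+s_*\Ex[U_*\mid t]$ given $(t,s_*)$, and is uniform given $t$. By (\ref{quad}), the last mutual information is at least $\sigma(0)/4$. So $\sigma(0)\le4\varepsilon+4\delta/m$, and $m\ge3$. \qed

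The next lemma is the main step. It says that a gain in power at any scale uses up a definite part of the information in $\omega$.

\begin{lemma}\label{scale}
Let $\rho\ge\beta/8$. Let $Z'$ and $X$ be codes with independent noise, with $R(Z')\le\rho/10$ and $R(X)\le\rho$. Put $Z=(Z',X)$ and
$$\alpha=S(Z)-\sigma(4\rho/5),\qquad W=S(Z)-S(Z').$$
If $\alpha>0$, then $W\ge\alpha$ and
$$I(\omega;X\mid\zeta,Z')\ge\frac{\beta m}{160}\cdot\frac{\alpha^2}{W}.$$
\end{lemma}

\Proof Since $S(Z')\le\sigma(4\rho/5)$, we have $\alpha\le W\le1$. Let $\ell$ be the least integer exceeding $12\rho W/\alpha^2$. As $W/\alpha^2\ge1$ and $\rho\ge\beta/8$,
\begin{equation}\label{ell}
\ell\le20\rho W/(\beta\alpha^2).
\end{equation}
Draw $\omega_1,\dots,\omega_\ell$ from the law of $\omega$ given $(\zeta,Z)$, conditionally independently of each other and of $U$. Put
$$y_i=\partial_*\omega_i,\qquad\cA_i=(t,s_*,Z'_*,y_1,\dots,y_i),\qquad J_i=I(X_*;y_1,\dots,y_i\mid\cA_0).$$

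We claim that $J_\ell>0.7\rho$. Suppose not. By the chain rule, some $i<\ell$ satisfies $J_i\le0.7\rho$ and $I(X_*;y_{i+1}\mid\cA_i)\le0.7\rho/\ell$. Given $(*,\zeta,Z,\omega_1,\dots,\omega_i)$, the density of $y_{i+1}$ is $1+s_*\Ex[U_*\mid*,\zeta,Z]$, and also conditioning on $\omega_1,\dots,\omega_i$ does not change this expectation. By the tower property, $y_{i+1}$ has density $1+s_*\Ex[U_*\mid\cA_i,X_*]$ given $(\cA_i,X_*)$. It has density $1+s_*\widehat U$ given $\cA_i$, where $\widehat U=\Ex[U_*\mid\cA_i]$. So (\ref{quad}) gives
\begin{equation}\label{eta}
\Ex\big\|\Ex[U_*\mid\cA_i,X_*]-\widehat U\big\|^2\le\eta:=2.8\rho/\ell<\alpha^2/(4W).
\end{equation}

Draw $\widetilde X$ from the law of $X_*$ given $\cA_i$, conditionally independently of $U_*$. Then $(\cA_i,\widetilde X)$ and $(\cA_i,X_*)$ have the same law. Consider the code defined by $(Z'_*,\widetilde X)$. By data processing, and because $s_*$ is independent of $(t,Z_*)$, its rate is at most
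$$R(Z')+I(\widetilde X;\cA_i\mid t,Z'_*)=R(Z')+J_i\le4\rho/5.$$
Also $\Ex[U_*\mid t,Z'_*,\widetilde X]=\Ex[\widehat U\mid t,Z'_*,\widetilde X]$. So its power equals $\Ex\|\widehat h\|^2$, where $\widehat h=\Ex[\widehat U\mid t,Z_*]$.

Put $h=\Ex[U_*\mid t,Z_*]$ and $h'=\Ex[U_*\mid t,Z'_*]$. Then $\Ex\|h-h'\|^2=W$ and $\Ex[\widehat h\mid t,Z'_*]=h'$. Conditioning the difference in (\ref{eta}) on $(t,Z_*)$ gives $\Ex\|h-\widehat h\|^2\le\eta$. Hence
\begin{align*}
\Ex\|\widehat h\|^2=S(Z')+\Ex\|\widehat h-h'\|^2&\ge S(Z')+(\sqrt W-\sqrt\eta)^2\\
&\ge S(Z)-2\sqrt{\eta W}>\sigma(4\rho/5).
\end{align*}
This contradicts the definition of $\sigma$ and proves the claim.

Now apply (\ref{star}) to $Z$, whose rate is at most $R(Z')+R(X)\le1.1\rho$. The left side of (\ref{star}) for $Z'$ is nonnegative, by subadditivity of entropy. Subtracting it leaves
$$\sum_eH(X_e\mid\tau_e,s_e,Z'_e)-H(X\mid\zeta,Z')\le0.55m\rho+\delta.$$
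Put $F=I(\omega;X\mid\zeta,Z')$. The $\omega_i$ are independent given $(\zeta,Z)$, so $I(X;\omega_1,\dots,\omega_\ell\mid\zeta,Z')\le\ell F$. Consequently
$$H(X\mid\zeta,Z')\le\ell F+\sum_eH(X_e\mid\tau_e,s_e,Z'_e,\partial_e\omega_1,\dots,\partial_e\omega_\ell).$$
The last two displays give $mJ_\ell\le\ell F+0.55m\rho+\delta$. By the claim, $\ell F\ge0.15m\rho-\delta\ge m\rho/8$. The lemma follows from (\ref{ell}). \qed

\begin{theorem}\label{omega}
If the system of $(\Omega,Y,\cU)$ is abundant, then $\log|\Omega|>\beta^3m/40000$.
\end{theorem}

\Proof Put $\rho_i=(\beta/8)(5/4)^i$, and choose $i_0$ with $\rho_{i_0}\ge\log|\cU|$. Split $\{1,\dots,i_0\}$ into residue classes modulo $11$, and let $i_1<\dots<i_r$ be one class.

Let $\xi>0$. Choose codes $X_1,\dots,X_r$ with independent noise such that $R(X_j)\le\rho_{i_j}$ and $S(X_j)\ge\sigma(\rho_{i_j})-\xi$. Put $Z_j=(X_1,\dots,X_j)$, with $Z_0$ constant. Since $(5/4)^{11}>11$, we have $R(Z_{j-1})\le\rho_{i_j}/10$. So Lemma \ref{scale} applies to $Z_{j-1}$ and $X_j$ with $\rho=\rho_{i_j}$. Call the resulting quantities $\alpha_j$ and $W_j$. Then
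$$\alpha_j\ge\sigma(\rho_{i_j})-\sigma(\rho_{i_j-1})-\xi,\qquad\sum_jW_j\le1,\qquad\sum_jI(\omega;X_j\mid\zeta,Z_{j-1})\le\log|\Omega|.$$
Summing over those $j$ with $\alpha_j>0$, the Cauchy--Schwarz inequality gives
$$\sum\alpha_j\le\Big(\sum\alpha_j^2/W_j\Big)^{1/2}\le\sqrt{160\varepsilon/\beta}.$$
Let $\xi\to0$ and add over the eleven classes. The increments of $\sigma$ telescope, so
$$\beta-\sigma(\beta/8)\le11\sqrt{160\varepsilon/\beta}.$$
If $\varepsilon\le\beta^3/40000$, then the right side is less than $0.7\beta$. By Lemma \ref{base}, the left side exceeds $0.74\beta$. This is a contradiction. \qed

\section{SDFs from twofold packings}

We now show that the blocks of any matching can be placed inside a cyclic SDF of index $2$.

\begin{lemma}\label{forms}
Let $L_1,\dots,L_j$ be nonzero, pairwise nonproportional rational linear forms in $x_1,\dots,x_r$, and let $i_1,\dots,i_j\in\mathbb{Z}_d$. For every large prime $p\equiv1\pmod d$, some $x\in\mathbb{F}_p^r$ satisfies $L_h(x)\in C^{d,p}_{i_h}$ for all $h$.
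\end{lemma}

\Proof Use induction on $r$. The forms involving $x_r$ are $c_h(x_r-b_h)$, where the $b_h$ are distinct forms in the other variables. Take the list of the remaining forms. Append in turn each $b_h-b_{h'}$ that is not proportional to a form already listed, with an arbitrary class. Choose $x_1,\dots,x_{r-1}$ for this list by induction. The $b_h$ then take distinct values, and Theorem \ref{weil} provides $x_r$. \qed

Let $A$ be a finite abelian group and $V=\mathbb{Z}^r$. Call a finite family of $k$-tuples in $A\times V$ {\em thin} if the $V$-components of its differences $x_a-x_b$ with $a<b$ are primitive vectors, and no vector occurs more than twice up to sign.

\begin{lemma}\label{extend}
Let $\fN$ be thin. For infinitely many primes $p$ there is a homomorphism $V\to\mathbb{Z}_p$ under which $\fN$ becomes a subfamily of an $(A\times\mathbb{Z}_p,A\times\{0\},k,2)$-DF.
\end{lemma}

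\Proof Let $j\ge2m|\fN|$ be a positive even integer, and let $\mathfrak{T}$ consist of $j$ copies of every tuple in $A^k$. This is an $(A,k,2d)$-SDF with $d=jm|A|^{k-1}$ even. Regard the projection of $\fN$ to $A$ as a subfamily of $\mathfrak{T}$.

A {\em slot} is a member of $\mathfrak{T}$ together with an ordered pair of distinct positions. We label the slots by $\mathbb{Z}_d$ so that reversing a slot adds $d/2$ to its label, and so that the $2d$ slots with any given difference $g\in A$ receive every label twice.

Start with the slots of $\fN$. Give the vectors $\pm u$ that occur as $V$-components the labels $i$ and $i+d/2$, using different pairs of labels for different $\pm u$. This is possible because $d/2\ge m|\fN|$, and it uses each label at most twice. Reversal of slots and the map $(g,i)\mapsto(-g,i+d/2)$ are both fixed-point-free involutions lying over $g\mapsto-g$. So the labelling can be completed, one reversed pair of slots at a time.

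Give the entries of the other members of $\mathfrak{T}$ new variables as second coordinates, and regard the vectors of $V$ as linear forms. Let $p\equiv d+1\pmod{2d}$ be a large prime, so that $-1\in C^{d,p}_{d/2}$. By Lemma \ref{forms}, we can give the variables values in $\mathbb{F}_p$ so that each slot with label $i$ has its second difference in $C_i^{d,p}$. Multiplying the second coordinates of these blocks by all elements of $C_0^{d,p}$ yields the DF. \qed

It remains to cover the subgroup $A\times\{0\}$.

\begin{lemma}\label{zero}
Let $A=\mathbb{Z}_{4m}$. For some $V$ there are families $\fN$ and $\fN'$ of $k$-tuples in $A\times V$ such that $\fN$ is thin and $\Delta\fN'$ is the union of $\Delta\fN$ and two copies of $A\times\{0\}$.
\end{lemma}

\Proof We adjoin new basis vectors to $V$ as needed. Suppose that $x+y=x'+y'$ in $A\times V$, and let $C$ consist of $k-2$ new basis vectors. A {\em switch from $(x,y)$ to $(x',y')$} adds the blocks
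$$C\cup\{x,0\},\quad C\cup\{y',x-x'\}\quad\text{to }\fN,\qquad\qquad C\cup\{x,x-x'\},\quad C\cup\{y',0\}\quad\text{to }\fN'.$$
The two pairs of blocks have the same differences, except that $\pm x,\pm y$ are replaced by $\pm x',\pm y'$. Suppose that $x$ and $y$ have nonzero $V$-components. Then no three of $x,0,y',x-x'$ have the same $V$-component. So the differences involving $C$ satisfy the thinness condition, and they occur in no other switch.

Put $r=4m$. Let $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ be lists with the same sum. Define
$$c_i=a_1+\dots+a_{i+1}-b_1-\dots-b_i,$$
so that $c_0=a_1$ and $c_{r-1}=b_r$. Perform switches from $(b_i,c_i)$ to $(c_{i-1},a_{i+1})$ for $1\le i<r$. Their net effect, in passing from $\Delta\fN$ to $\Delta\fN'$, is to replace the $\pm b_i$ by the $\pm a_i$. The differences they add to $\fN$ that do not involve the sets $C$ are, up to sign, $b_1,\dots,b_r$ and $c_1,\dots,c_{r-2}$.

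We use three lists of length $r$, each with sum zero.
\begin{itemize}
\item The list $h$ contains each element of $A\times\{0\}$ once, except that $(m,0)$ is replaced by $(-m,0)$. Thus the $\pm h_i$ cover $A\times\{0\}$ twice.
\item The list $u$ consists of new basis vectors $u_1,\dots,u_{r-1}$ and $u_r=-(u_1+\dots+u_{r-1})$.
\item The list $t$ is $\Delta T_1\cup\Delta T_2$ in any order, where $T_1$ and $T_2$ each consist of $k$ new basis vectors.
\end{itemize}
Apply the procedure with $(a,b)=(h,u)$ and with $(a,b)=(u,t)$. Then add two copies each of $T_1$ and $T_2$ to $\fN'$; these cover exactly the $\pm t_i$. This gives the required identity.

Finally, consider the differences of $\fN$ not involving the sets $C$. Up to sign, their $V$-components are the $t_i$, the $u_i$, and
$$u_1+\dots+u_i,\qquad u_1+\dots+u_{i+1}-t_1-\dots-t_i\qquad(1\le i\le r-2).$$
All are primitive. Each $t_i$ occurs twice up to sign. The other vectors have nonzero components in the span of the $u_i$, and each such component occurs at most twice up to sign. So $\fN$ is thin. \qed

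\begin{theorem}\label{complete}
Let $M$ be a matching of $\cH_n$. There is a map from the points to a cyclic group $\mathbb{Z}_v$, injective on each block of $M$, under which these blocks become a subfamily of a $(\mathbb{Z}_v,k,2)$-SDF. The same holds with a $2$-$(v,k,2)$ design in place of the SDF.
\end{theorem}

\Proof Represent the points by new basis vectors. The blocks of $M$ then form a thin family, and so does their union with the family $\fN$ of Lemma \ref{zero}. Apply Lemma \ref{extend} to this union with $p>4m$, and replace the image of $\fN$ by that of $\fN'$. The result is an SDF of index $2$ over the cyclic group $\mathbb{Z}_{4m}\times\mathbb{Z}_p$.

For the design, apply Lemma \ref{extend} to the blocks of $M$ with $A$ trivial, and take all translates of the blocks of the DF. \qed

\section{SDFs and $2$-designs with no small lifts}

Fix $k\ge3$ and consider the following finitely many pattern systems.
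\begin{itemize}
\item[(a)] Let $\lambda$ be odd and let $K$ be a group of odd order $q$ with $3\le q\le\exp(k/(10^5\lambda^6))$. Put $Y=K\setminus\{0\}$. Let $\Omega$ consist of the tuples $\phi\in K^k$ with distinct entries and $\phi_k=0$, together with a copy of $Y$. Put $\partial_{(a,b)}\phi=\phi_a-\phi_b$ and $\partial_ey=y$. Let $\cU$ consist of the functions $Y\to\{\pm1/\lambda,\pm3/\lambda,\dots,\pm1\}$ with mean $0$. Take the system of $(\Omega,Y,\cU)$, with $\beta=\lambda^{-2}$.
\item[(b)] Let $q$ be even with $2\le q\le\exp(k/10^5)$. Put $Y=I_q^2$, and let $\Omega$ consist of $I_q^k$ and a copy of $Y$. Put $\partial_{(a,b)}\phi=(\phi_a,\phi_b)$ and $\partial_ey=y$. Let $\cU$ consist of the functions $Y\to\{1,-1\}$ with mean $0$. Take the system of $(\Omega,Y,\cU)$, with $\beta=1$.
\item[(c)] Let $q\equiv3\pmod4$ be a prime power with $q<2^{k/4}$, and let $\chi$ be the quadratic character of $\mathbb{F}_q$. Put $\cU=\{1,-1\}$, and let $\cP$ consist of the patterns $(\chi(\phi_a-\phi_b))_{(a,b)\in E}$, where $\phi\in\mathbb{F}_q^k$ has distinct entries.
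\item[(d)] Put $\cU=\{1,-1\}$, and let $\cP$ consist of the two constant patterns.
\end{itemize}

In (a) we have $|\Omega|\le q^{k-1}$. In (b) we have $|\Omega|\le q^{k+1}$, and $q\ge2$ forces $k\ge9$. In both cases $\log|\Omega|\le\beta^3m/40000$, so Theorem \ref{omega} shows that the system is not abundant. In (c) we have $|\cP|\le q^{k-1}<2^{m/2}$, and in (d) we have $|\cP|=2<2^{m/2}$. These systems are not abundant by Lemma \ref{simple}.

By Lemma \ref{avoid}, we can fix a matching $M$ that admits none of these systems. Let $\fS$ and $\mathfrak{D}$ be the SDF and the design obtained from $M$ by Theorem \ref{complete}. Let $\Gamma$ be the graph on $M$ in which two members are adjacent when they share a pair. Since $M$ does not admit (d), the graph $\Gamma$ is not bipartite.

\medskip
\noindent{\bf Proof of Theorem \ref{main} \ } (1) Suppose that $\fS$ has a lift of index $\lambda$ over $K$, and put $Y=K\setminus\{0\}$. Assign each block of the lift to one member of $\fS$ onto which it projects. Let $n_B$ be the number of blocks assigned to $B\in M$. The second coordinates of such a block form a tuple $\phi\in K^k$ with distinct entries. Subtracting $\phi_k$ on the right changes no difference, so we may assume that $\phi_k=0$.

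For $e=(a,b)$ and $y\in Y$, let $c_{B,e}(y)$ count the blocks assigned to $B$ with $\phi_a-\phi_b=y$. Then $0\le c_{B,e}\le\lambda$ and $\sum_yc_{B,e}(y)=n_B$. If $B$ and $B'$ share a pair $(e,z)$, they account for both occurrences of the corresponding difference in $\Delta\fS$. Hence
\begin{equation}\label{comp}
c_{B,e}+c_{B',e}=\lambda,\qquad n_B+n_{B'}=\lambda|Y|.
\end{equation}
So $n_B=\lambda|Y|/2$ throughout every nonbipartite component of $\Gamma$. Such a component exists and $\lambda$ is odd. Therefore $|Y|$ is even, and $(\lambda,K)$ appears in (a).

On the nonbipartite components put $g_{B,e}=2c_{B,e}/\lambda-1\in\cU$. If $\phi$ is a uniformly random tuple assigned to $B$, then $\partial_e\phi$ has density $1+g_{B,e}$. So $(g_{B,e})_e\in\cP$. On each bipartite component, use the constant patterns $(u,\dots,u)$ and $(-u,\dots,-u)$ on the two sides, for a fixed $u\in\cU$. These lie in $\cP$ because $\Omega$ contains a copy of $Y$. By (\ref{comp}), $M$ admits a system from (a), which is a contradiction.

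(2) In a quadratic lift, each $B\in M$ has one initial tuple $\phi$. For $e=(a,b)$, its multiples cover exactly those $y$ with $\chi(y)=\chi(\phi_a-\phi_b)$. Two blocks through the same pair must cover opposite classes. So $M$ admits a system from (c), which is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{design} \ } Suppose that such a GDD exists, and assign each of its blocks to a block of $\mathfrak{D}$ onto which it projects. A block assigned to $B\in M$ gives a tuple $\phi\in I_q^k$. For $e=(a,b)$ and $y\in Y=I_q^2$, let $c_{B,e}(y)$ count those with $(\phi_a,\phi_b)=y$. Then (\ref{comp}) holds with $\lambda=1$. As in the proof of Theorem \ref{main}(1), $|Y|$ is even and $M$ admits a system from (b), which is a contradiction. \qed

\noindent{\bf Proof of Corollary \ref{cor} \ } The upper bound is Theorem \ref{bpm}. For the lower bound, the union of $\lambda d/2$ copies of $\fS$ is a $(\mathbb{Z}_v,k,\lambda d)$-SDF with the same lifts as $\fS$. For large $x$, the prime number theorem for arithmetic progressions gives a prime $q\equiv d+1\pmod{2d}$ in $[x/2,x]$. Take $x=\exp(k/(10^5\lambda^6))$ and apply Theorem \ref{main}(1). \qed

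\section{Concluding remarks}

We have shown that no argument, with or without character sums, can lift all SDFs of a fixed index to index $1$ over fields of subexponential order. A subexponential bound must use the structure of the particular SDF, which is the approach taken in \cite{cfw,ccfw}. Our theorem concerns lifts of a given SDF. It does not exclude a relative difference family in the same group with a different skeleton, and it gives no lower bound for Paley difference multisets.

Two groups of questions remain. The first concerns the exact threshold. We have not optimized the constant $10^{-5}$. For quadratic lifts, the exponential growth rate of the threshold lies between $2^{1/4}$ and $4$. Our lower bound does not grow with $d$, so we do not know whether the factor $\log d$ in the exponent of Theorem \ref{bpm} is needed. Lifts of even index are not covered by our proof.

The second concerns the order of the base group. Because we use the regularity lemma, $v$ is enormous compared with $k$. It would be interesting to know whether every $(G,k,\mu)$-SDF lifts over the admissible fields of order larger than some fixed polynomial in $k$, $\mu$ and $|G|$.

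\end{document}
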